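\documentclass[oneside]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SL}{SL}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{question}[Theorem]{Question}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Poisson statistics for polynomial maps]{Poisson statistics for values of generic\\ polynomial maps at shifted prime points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh, Gorodnik and Nevo proved that for almost every indefinite ternary form $Q$, the inequality $|Q(x)-\xi|<\eps$ has an integral solution of size at most $\eps^{-1-o(1)}$, as the pigeonhole principle suggests. We find the exact law at this scale when the variables are primes, one of them subject to a small shift. For random $Q$ and almost all $h\le\eps^{-\delta}$, the smallest solution with $x_1+h,x_2,x_3$ prime has size of order $\eps^{-1}\log^3(1/\eps)$, with an exponential limit distribution.

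More generally, the solutions at the pigeonhole scale form a Poisson process in the limit, for random translates of any system of $m\le n-2$ forms in $n$ variables that has total degree less than $n$ and a nonsingular real zero. The dimension is fixed and the results are unconditional. The proof computes no correlation of order greater than two. It rests on a criterion for a stationary process of lines in the plane to be Poisson, whose hypothesis on higher correlations can be checked with an upper bound sieve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Introduction}
Let $F=(F_1,\dots,F_m):\R^n\to\R^m$ be a map whose components are homogeneous polynomials of degrees $d_1,\dots,d_m\ge1$, and put $d=d_1+\dots+d_m$. For $g\in G=\SL_n(\R)$ we write $F_g(x)=F(gx)$. Given $\xi\in\R^m$, consider the system
\begin{equation}\label{eq:system}
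\|F_g(x)-\xi\|<\eps,\qquad \|x\|\le T,\qquad x\in\Z^n,
\end{equation}
where $\|\cdot\|$ is the maximum norm. Away from the singularities of $F$, these inequalities define a region of volume about $\eps^mT^{n-d}$. Solutions should therefore first appear when $T$ is about $\eps^{-\kappa_0}$, where
$$
\kappa_0=\frac{m}{n-d}.
$$
Ghosh, Gorodnik and Nevo \cite{GGN} call this prediction the Pigeonhole Heuristics. They asked when it is correct, and confirmed the predicted exponent for generic members of several nonlinear families.

The heuristics treats the values of $F_g$ as if they were placed at random. Taken literally, that picture predicts much more than an exponent.

\begin{question}\label{q}
At the scale where \eqref{eq:system} is expected to have a bounded number of solutions, do the solutions form a Poisson process? In particular, what is the distribution of the size of the smallest solution?
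\end{question}

This is the analogue for indefinite forms of the Berry--Tabor conjecture \cite{BT} for flat tori, and of Sinai's problem \cite{Si} on lattice points in thin shells. The obstacle is the same in all three. The method of moments requires the joint behaviour of $k$ values for every $k$, while the family has a fixed number of parameters. Once $k$ exceeds that number, one has to count integer points close to a determinantal variety. Sinai \cite{Si} and Major \cite{Maj} avoided this by using rough random curves with infinitely many parameters. For linear forms the limit exists but is not Poisson \cite{Mar}.

We answer Question \ref{q} in fixed dimension, for a general class of maps $F$, when some or all of the variables are prime and one of them is shifted by a typical integer $h\le T^\delta$. Primality might seem to add a second obstacle, since Gallagher's Poisson law for primes \cite{Ga} assumes the Hardy--Littlewood conjecture. In our argument it removes the first one.

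We do not answer Question \ref{q} for unrestricted integer points, nor for a prescribed shift such as $h=0$. For $h=0$ we obtain only the optimal exponent. Our maps are defined on affine space, and we do not treat the other homogeneous varieties considered in \cite{GGN}.

Throughout, an integer is called prime if its absolute value is prime.

\subsection{Quadratic forms}
By Margulis' solution of the Oppenheim conjecture \cite{M}, an irrational nondegenerate indefinite form in $n\ge3$ variables has dense values on $\Z^n$. A polynomial rate for Diophantine ternary forms is proved in \cite{LMWY}. For almost every form, the exponent $\kappa_0=1/(n-2)$ was obtained in \cite{GGN} for $n=3$, and by Athreya and Margulis \cite{AM} for all $n$. Their method was extended to other polynomials and to systems in \cite{KY,BGH,KS}. These generic results come from second moment estimates, which do not determine a limit distribution.

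For positive definite forms, correlations of low order have been computed. Sarnak \cite{Sa} showed that the pair correlation of almost every binary form is Poissonian. VanderKam \cite{V} treated $k$-point correlations in at least $2k$ variables, and Aistleitner, Blomer and Radziwi\l\l\ \cite{ABR} treated the triple correlation of binary forms on average. See \cite{KMW} for recent deterministic results and further references.

Let $\mathcal Q(2,1;\ell)$ be the space of real ternary forms of signature $(2,1)$ and discriminant $\ell$. For $Q$ in this space and $h\in\Z$, put
\begin{gather*}
M(Q,h,\xi,\eps)=\min\big\{\|x\|:\ |Q(x)-\xi|<\eps,\ \ x_1+h,\ x_2,\ x_3\text{ prime}\big\},\\
c(Q)=\lim_{\eta\to0}\eta^{-1}\vol\{y\in\R^3:\ \|y\|\le1,\ |Q(y)|<\eta\}.
\end{gather*}

\begin{Theorem}\label{th:ternary}
Let $0<\delta\le1$. Let $Q\in\mathcal Q(2,1;\ell)$ be random with an absolutely continuous law, and let $h$ be an independent uniform integer in $[1,\eps^{-\delta}]$. Put
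$$
X_\eps(\xi)=\frac{c(Q)\,\eps\,M(Q,h,\xi,\eps)}{\log^3(1/\eps)}.
$$
Then for every $\tau>0$, as $\eps\to0$,
\begin{enumerate}
\item[(i)] $\PP(X_\eps(\xi)>\tau)\to e^{-\tau}$ for every $\xi\in\R$;
\item[(ii)] $\vol\{\xi\in[0,1]:X_\eps(\xi)>\tau\}\to e^{-\tau}$ in probability.
\end{enumerate}
Moreover, {\rm(i)} holds with only $Q$ random, for all but $o(\eps^{-\delta})$ values of $h$.
\end{Theorem}

Part (ii) describes a single typical pair $(Q,h)$. The proportion of targets that its values approximate is the same as for independent random numbers.

\subsection{General polynomial maps}
From now on we assume that
$$
1\le m\le n-2\qquad\text{and}\qquad d<n.
$$
Let $U$ be the set of $u\in\R^n\setminus\{0\}$ at which $dF_u$ has rank $m$. We fix $\zeta\in\R^m$ such that the manifold
$$
C=\{u\in U:\ F(u)=\zeta\}
$$
is nonempty. The system \eqref{eq:system} corresponds to $\zeta=0$. Let $\sigma$ be the Leray measure on $C$, defined by $du=d\sigma\,dF$. We regard $\lambda=\sigma\otimes dt$ as a measure on $U\times\R^m$.

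Fix $1\le r\le n$, the number of prime variables, and put
$$
\cP_h=\{x\in\Z^n\setminus\{0\}:\ x_1+h,\ x_2,\dots,x_r\text{ are prime}\}.
$$
For this set the pigeonhole scale is given by
\begin{equation}\label{eq:scale}
\eps^mT^{n-d}=(\log T)^r.
\end{equation}
Fix $\xi\in\R^m$ and put $\xi_T=\xi+(T^{d_1}\zeta_1,\dots,T^{d_m}\zeta_m)$. We record positions and values in the point set
$$
\Pi_T(g,h)=\Big\{\Big(\frac{gx}{T},\ \frac{F_g(x)-\xi_T}{\eps}\Big):\ x\in\cP_h\Big\}.
$$

\begin{Theorem}\label{th:poisson}
Fix $\delta,\beta\in(0,1]$. Let $\eps$ be given by \eqref{eq:scale}, and let $T^\delta\le H\le T$. Let $g\in G$ be random with a fixed absolutely continuous law. Let $h$ be independent of $g$ and uniform on a set of at least $\beta H$ integers in $[1,H]$. Then, as $T\to\infty$, the restriction of $\Pi_T(g,h)$ to $U\times\R^m$ converges in distribution to the Poisson process of intensity $\lambda$.
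\end{Theorem}

Convergence refers to the vague topology. Equivalently, the numbers of points in disjoint relatively compact sets with $\lambda$-null boundaries converge jointly to independent Poisson variables.

With $\zeta=0$, the theorem applies for example to
\begin{itemize}
\item nondegenerate indefinite quadratic forms in any number $n\ge3$ of variables;
\item a quadratic form together with at most $n-3$ independent linear forms, if it is nondegenerate and indefinite on their common kernel;
\item the determinant and the characteristic polynomial map on $k\times k$ matrices, $k\ge2$.
\end{itemize}
With $\zeta\neq0$ it counts points in thin shells around a fixed algebraic shape, such as an ellipsoid, as in Sinai's problem.

Call $F$ \emph{nonsingular} if $F^{-1}(0)\setminus\{0\}$ is nonempty and contained in $U$. In that case we take $\zeta=0$ and put
\begin{gather*}
M(g,h,\xi,\eps)=\min\{\|x\|:\ x\in\cP_h,\ \|F_g(x)-\xi\|<\eps\},\\
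c(g)=2^m\sigma\big(C\cap g[-1,1]^n\big).
\end{gather*}

\begin{Theorem}\label{th:least}
Let $F$ be nonsingular, and fix $0<\delta\le\kappa_0$ and $\beta\in(0,1]$. Let $g$ and $h$ be as in Theorem \ref{th:poisson}, with $H=\lfloor\eps^{-\delta}\rfloor$. Put
$$
X_\eps(\xi)=\frac{c(g)\,\eps^m\,M(g,h,\xi,\eps)^{n-d}}{(\kappa_0\log(1/\eps))^r}.
$$
Then for every $\tau>0$, as $\eps\to0$,
\begin{enumerate}
\item[(i)] $\PP(X_\eps(\xi)>\tau)\to e^{-\tau}$ for every $\xi\in\R^m$;
\item[(ii)] $\vol\{\xi\in[0,1]^m:X_\eps(\xi)>\tau\}\to e^{-\tau}$ in probability.
\end{enumerate}
\end{Theorem}

Our second moment estimates also give the pigeonhole exponent in prime variables with no shift.

\begin{Theorem}\label{th:density}
Suppose that $F$ has a zero in $U$. Let $\xi\in\R^m$ and $\kappa>\kappa_0$. Then for almost every $g\in G$ and all sufficiently small $\eps$, there is a vector $x$ with all coordinates prime such that $\|F_g(x)-\xi\|<\eps$ and $\|x\|<\eps^{-\kappa}$.
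\end{Theorem}

\subsection{Outline of the proof}
A very small perturbation of $g$ hardly changes its law. It moves the rescaled value attached to each point at a speed that depends on the position of the point. Hence every limit of $\Pi_T$ is invariant under a group of shears. After restricting to a two-dimensional subgroup, we may view the limit as a stationary process of marked lines in the plane.

Davidson \cite{Da} conjectured that a stationary line process with finite second moments and no parallel lines is a mixture of Poisson processes. Papangelou \cite{Pa} proved this under regularity assumptions on the conditional intensity. Kallenberg \cite{Ka} disproved it in general, using a random lattice. We show that it is enough to know that the $k$-point correlation functions are at most $(\Lambda k)^k$, together with the mean and a bound on the variance.

The reason is as follows. Suppose that there is a nontrivial correlation. Among the roughly $R$ lines that cross a square of side $R$, a sample of about $R/\log^2R$ lines then locates a positive proportion of the others. It confines them to a set of lines of bounded measure. There are only $e^{o(R)}$ samples to consider, and the correlation bound makes such a concentration too unlikely. Describing a structured set by a small sample is an idea familiar from the container method \cite{BMS,ST}.

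The factor $2^kk!$ lost in Selberg's upper bound for prime $k$-tuples is just small enough for this criterion. We sieve in the variable $h$, and this is the only use of the shift. As in \cite{Ga}, the singular series has average one. To see this for the tuples at hand we need only a law of large numbers for the solutions before $x_1+h$ is required to be prime. There are about $\log T$ of them, and a second moment estimate suffices.

\subsection{Structure of the paper}
Section \ref{sec:lines} proves the criterion for line processes and involves no arithmetic. Section \ref{sec:moments} estimates first and second moments of weighted lattice point counts. Section \ref{sec:sieve} bounds the higher correlations. Theorems \ref{th:poisson} and \ref{th:density} are proved in Section \ref{sec:proof1}, and Theorems \ref{th:least} and \ref{th:ternary} in Section \ref{sec:proof2}.

\section{Stationary line processes}\label{sec:lines}

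Let $Z$ be a standard Borel space with a $\sigma$-finite measure $\nu$. Let $\alpha:Z\to\R$ be a measurable function such that preimages of Lebesgue null sets are $\nu$-null. In this section $\lambda$ denotes the measure $\nu\otimes ds$ on $Y=Z\times\R$. The group $\R^2$ acts on $Y$ by
$$
v\cdot(z,s)=(z,\ s+v_1+\alpha(z)v_2).
$$
One may think of $(z,s)$ as the line $s+v_1+\alpha(z)v_2=0$ with the mark $z$. Let $\Pi$ be a point process on $Y$. We consider the following conditions.
\begin{enumerate}
\item[A1.] (\emph{stationarity}). The law of $\Pi$ is invariant under $\R^2$.
\item[A2.] (\emph{correlation bound}). There are $\Lambda\ge1$ and functions $0\le\rho_k\le(\Lambda k)^k$ on $Y^k$ such that, for all $k\ge1$ and all measurable $f\ge0$,
$$
\E\sum_{y_1,\dots,y_k\in\Pi\text{ distinct}}f(y_1,\dots,y_k)=\int_{Y^k}f\rho_k\,d\lambda^k.
$$
\item[A3.] (\emph{mean and variance}). If $\lambda(A)<\infty$, then the number $\Pi(A)$ of points in $A$ satisfies $\E\,\Pi(A)=\lambda(A)$ and $\Var\Pi(A)\le\lambda(A)$.
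\end{enumerate}
In A2 points are counted with multiplicity, so A2 implies that $\Pi$ is simple. It also implies that $\Pi(A)$ has moments of all orders when $\lambda(A)<\infty$.

\begin{Theorem}\label{th:lines}
Under {\rm A1--A3}, $\Pi$ is the Poisson process of intensity $\lambda$.
\end{Theorem}

The main step is the following.

\begin{Prop}\label{p:flat}
Under {\rm A1} and {\rm A2}, for every $k\ge0$ the function
$$\rho_{k+1}\big((z_0,s_0),y_1,\dots,y_k\big)$$
agrees almost everywhere with a function that does not depend on $s_0$.
\end{Prop}

\begin{proof}
For $k=0$ this follows from A1. Suppose that it fails for some $k\ge1$. Then there are a real function $\chi\in C_c^\infty(\R)$ with $\int\chi=0$, sets $Z_0,\dots,Z_k$ of finite measure, and bounded intervals $I_1,\dots,I_k$ such that, with $A_i=Z_i\times I_i$,
$$
c:=\int_{(Z_0\times\R)\times A_1\times\dots\times A_k}\chi(s_0)\,\rho_{k+1}\,d\lambda^{k+1}\neq0 .
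$$
The numbers $\alpha(z_0),\dots,\alpha(z_k)$ are distinct almost everywhere, and the measure $\alpha_*(\nu|_{Z_0})$ is absolutely continuous. We split $Z_0\times\dots\times Z_k$, up to a null set, into countably many products and keep one on which the integral is nonzero. In this way we may assume that
\begin{enumerate}
\item[(a)] the sets $\alpha(Z_i)$ lie in pairwise disjoint compact intervals;
\item[(b)] $\alpha_*(\nu|_{Z_0})$ has a bounded density.
\end{enumerate}
Changing the sign of $\chi$ if necessary, we have $c>0$. Implied constants below may depend on all these data, but not on the large parameter $R$.

For $v\in\R^2$ and $1\le i\le k$, put
$$
N_0(v)=\sum_{(z,s)\in\Pi,\ z\in Z_0}\chi(s+v_1+\alpha(z)v_2),\qquad
N_i(v)=\#\{y\in\Pi:\ v\cdot y\in A_i\}.
$$
The sets $Z_i$ are disjoint, so A1 gives $\E[N_0(v)N_1(v)\cdots N_k(v)]=c$ for every $v$. All points that contribute to these sums for some $v\in[0,R]^2$ lie in
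$$
Y_R=(Z_0\cup\dots\cup Z_k)\times[-C_0R,C_0R],
$$
where $C_0$ is a suitable constant. We have $\lambda(Y_R)\asymp R$ and $\E\,\Pi(Y_R)^2\ll R^2$.

\smallskip
\emph{Step 1: a Radon transform.}
For $f\in L^2([0,R]^2)$, extended by zero, put
$$
\cR f(z,s)=\frac{\one_{Z_0}(z)}{R}\int_{[0,R]^2}\chi(s+v_1+\alpha(z)v_2)f(v)\,dv .
$$
This function is supported in $Y_R$. For $z\in Z_0$, its Fourier transform in $s$ is $R^{-1}\widehat\chi(\theta)\widehat f(-\theta,-\theta\alpha(z))$. Since $\widehat\chi(0)=0$, the function $|\widehat\chi(\theta)|^2/|\theta|$ is bounded. By Plancherel's theorem and (b),
\begin{equation}\label{eq:radon}
\int_Y|\cR f|^2d\lambda\ll\frac1{R^2}\iint|\widehat\chi(\theta)|^2\,|\widehat f(\theta,\theta a)|^2\,da\,d\theta\ll\frac1{R^2}\int_{[0,R]^2}|f|^2 .
\end{equation}

\smallskip
\emph{Step 2: many points lie where the transform is large.}
Put $q=(\log R)^{-2}$ and
$$
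f(v)=\prod_{i=1}^k\frac{1-(1-q)^{N_i(v)}}{q}.
$$
Then $0\le f\le N_1\cdots N_k$, and $f\to N_1\cdots N_k$ as $q\to0$. By A1 and dominated convergence,
$$
\E\sum_{y\in\Pi}\cR f(y)=R\,\E[N_0(0)f(0)]=(c+o(1))R .
$$
Define $N_0^+$ like $N_0$, with $|\chi|$ in place of $\chi$. The Cauchy--Schwarz inequality gives
$$
\E\sum_{y\in\Pi}\cR f(y)^2\le\|\chi\|_{L^1}\,R\,\E[N_0^+(0)f(0)^2]\ll R .
$$
For $\eta>0$ let $N^*$ be the number of $y\in\Pi$ with $\cR f(y)\ge3\eta$. The last two displays show that, for large $R$,
$$
\tfrac12cR\le3\eta\,\E\,\Pi(Y_R)+O\big((R\,\E N^*)^{1/2}\big).
$$
We fix $\eta$ so small that this forces $\E N^*\gg R$. Since $N^*\le\Pi(Y_R)$, the Paley--Zygmund inequality shows that $N^*\gg R$ with probability bounded below. Also $\E\int|\cR f|^2d\lambda\ll1$ by \eqref{eq:radon}. Using Markov's inequality, we obtain constants $p,c_1,C_1>0$ such that, for all large $R$, with probability at least $p$,
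\begin{equation}\label{eq:event}
N^*\ge c_1R,\qquad \Pi(Y_R)\le C_1R,\qquad \int_Y|\cR f|^2d\lambda\le C_1 .
\end{equation}

\smallskip
\emph{Step 3: a small sample locates these points.}
For a finite set $\Xi\subset Y_R$, put
$$
f_\Xi(v)=q^{-k}\prod_{i=1}^k\one\{(v\cdot\Xi)\cap A_i\neq\emptyset\},\qquad
D(\Xi)=\{y\in Y:\ \cR f_\Xi(y)\ge2\eta\}.
$$
The set $D(\Xi)\subset Z_0\times\R$ depends only on $\Xi$ and $R$.

Fix a realization of $\Pi$ that satisfies \eqref{eq:event}. Form $\Xi$ by keeping each point of $(\Pi\cap Y_R)\setminus(Z_0\times\R)$ independently with probability $q$. The mean of $f_\Xi(v)$ is then $f(v)$, for $v\in[0,R]^2$.

Fix $y\in Z_0\times\R$. Adding or removing one point of $\Xi$ changes $f_\Xi$ by at most $q^{-k}$, and only on a strip of bounded width. By (a), this strip meets the strip over which $\cR f_\Xi(y)$ integrates in a set of bounded area. So $\cR f_\Xi(y)$ changes by $O(q^{-k}/R)$. There are at most $C_1R$ independent choices. McDiarmid's bounded differences inequality \cite{McD} gives, for some $c_2>0$ and all large $R$,
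$$
\PP_\Xi\big(|\cR f_\Xi(y)-\cR f(y)|>\eta\big)\le2\exp(-c_2q^{2k}R)\le R^{-2}.
$$
Call $y$ exceptional if this deviation occurs. With probability $1-O(1/R)$, no point of $\Pi$ is exceptional and the exceptional points of $Y$ have measure at most $1$. With probability at least $1/2$, we have $|\Xi|\le J:=\lfloor2qC_1R\rfloor$. We choose $\Xi$ with all these properties.

Then $D(\Xi)$ contains every point counted by $N^*$. It is contained in the union of $\{\cR f\ge\eta\}$ and the exceptional set. Put $C_2=C_1\eta^{-2}+1$. We have shown that, with probability at least $p$, there is a set $\Xi\subset(\Pi\cap Y_R)\setminus(Z_0\times\R)$ such that
\begin{equation}\label{eq:container}
|\Xi|\le J,\qquad \lambda(D(\Xi))\le C_2,\qquad \Pi(D(\Xi))\ge c_1R .
\end{equation}

\smallskip
\emph{Step 4: counting.}
Put $L=\lfloor c_1R/(8\Lambda C_2)\rfloor$. Let $W$ be the number of sequences $(y_1,\dots,y_j,y_1',\dots,y_L')$ of distinct points of $\Pi$, with $0\le j\le J$, such that $\Xi=\{y_1,\dots,y_j\}$ satisfies
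$$
\Xi\subset Y_R,\qquad\lambda(D(\Xi))\le C_2,\qquad y_1',\dots,y_L'\in D(\Xi).
$$
By \eqref{eq:container}, $\E W\ge p\,(c_1R/2)^L$. On the other hand, $J\le L$ for large $R$, and $J\log R=o(R)$. So A2 gives
$$
\E W\le\sum_{j=0}^J(2\Lambda L)^{j+L}\lambda(Y_R)^jC_2^L\le e^{o(R)}(2\Lambda C_2L)^L\le e^{o(R)}(c_1R/4)^L .
$$
Thus $p\,2^L\le e^{o(R)}$, which is impossible because $L\gg R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lines}]
Let $A_1,\dots,A_k\subset Y$ and $Z_0\subset Z$ have finite measure. Let $N$ be the number of $k$-tuples of distinct points of $\Pi$ in $A=A_1\times\dots\times A_k$, and put $A_0=Z_0\times[0,R]$. The number of $(k+1)$-tuples of distinct points in $A_0\times A$ is $N\Pi(A_0)+O(kN)$. By Proposition \ref{p:flat},
$$
\int_{(Z_0\times[0,1])\times A}\rho_{k+1}\,d\lambda^{k+1}=\E\Big[N\,\frac{\Pi(A_0)}R\Big]+O(1/R).
$$
By A3, $\Pi(A_0)/R\to\nu(Z_0)$ in $L^2$. Hence the right side tends to $\nu(Z_0)\int_A\rho_k\,d\lambda^k$ as $R\to\infty$. It follows that $\rho_{k+1}(y_0,\dots,y_k)=\rho_k(y_1,\dots,y_k)$ almost everywhere. Since $\rho_1=1$, every $\rho_k$ equals $1$. The numbers of points in disjoint sets therefore have the joint moments of independent Poisson variables, and these moments determine the distribution.
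\end{proof}

\section{Weighted lattice points in thin sets}\label{sec:moments}

In this section and the next, $g$ has a density $\omega\in C_c^\infty(G)$. A \emph{window} is a relatively compact Borel set $A\subset U\times\R^m$ with $\lambda(\partial A)=0$. In this section $\eps\in(0,1]$ is arbitrary. We put
$$
V=\eps^mT^{n-d},\qquad B_A=\Big\{Tu:\ \Big(u,\frac{F(Tu)-\xi_T}{\eps}\Big)\in A\Big\}\subset\R^n .
$$
Implied constants may depend on $F,\zeta,\xi,\omega$ and $A$, and $T$ is large.

If $gx\in B_A$, then $\|x\|\asymp T$. For $\|x\|\asymp T$, the vectors $gx$ and $g^{-1}x$ have densities $O(T^{-n})$, because the orbit maps of $G$ on $\R^n\setminus\{0\}$ are submersions.

\begin{Lemma}\label{l:volume}
We have $\vol(B_A)=(\lambda(A)+o(1))V$, uniformly in $\eps$. The part of $B_A$ in any ball of radius $\theta T$ has volume $O(\theta^{n-m}V)$.
\end{Lemma}

\begin{proof}
Write $t=(F(Tu)-\xi_T)/\eps$, so that $F_i(u)=\zeta_i+T^{-d_i}(\xi_i+\eps t_i)$. For large $T$, the set $T^{-1}B_A$ is covered by a fixed finite family of charts with coordinates $(w,F(u))$, where $w\in\R^{n-m}$. In such a chart
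$$
du=J(w,F)\,dw\,dF=\eps^mT^{-d}J(w,F)\,dw\,dt,\qquad d\sigma=J(w,\zeta)\,dw,
$$
with $J$ continuous. The first claim follows by dominated convergence. For the second, note that $t$ is bounded and $w$ ranges over a set of diameter $O(\theta)$.
\end{proof}

We call a pair $(x,x')$ of nonzero vectors \emph{parallel} if $x\wedge x'=0$, \emph{transverse} if $\|x\wedge x'\|\ge T^{15/8}$, and \emph{narrow} otherwise. Put
$$
\cA=\{x\in\Z^n\setminus\{0\}:\ x_2,\dots,x_r\text{ are prime}\},
$$
so that $\cA=\Z^n\setminus\{0\}$ when $r=1$.

\begin{Lemma}\label{l:pairs}
Consider pairs $x,x'\in\Z^n$ with $gx,gx'\in B_A$. The expected number of
\begin{enumerate}
\item[(i)] narrow pairs is $O(T^{-1/8}V^2)$;
\item[(ii)] parallel pairs with $x\in\cA$ is $O(V(\log T)^{1-r})$;
\item[(iii)] parallel pairs with $x_1=0$ is $O(VT^{-1}\log T)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The law of the lattice $g\Z^n$ has bounded density with respect to the invariant probability measure on $G/\SL_n(\Z)$. For $n\ge3$ and $f\ge0$, the mean of $\sum_{x\wedge x'\ne0}f(gx,gx')$ under that measure is $\iint f$, by Rogers' formula \cite{Ro}. So it suffices to bound the volume of the set of $(u,u')\in B_A^2$ with $\|u\wedge u'\|\ll T^{15/8}$. Given $u$, such $u'$ lie in $O(T^{1/8})$ balls of radius $O(T^{7/8})$ along the line $\R u$. Since $n-m\ge2$, Lemma \ref{l:volume} shows that they fill a volume $O(T^{-1/8}V)$.

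(ii), (iii) Each $x$ has $\PP(gx\in B_A)\ll VT^{-n}$, and there are $O(\gcd(x))$ possible parallel partners $x'$. The sum of $\gcd(x)$ over $0<\|x\|\ll T$ is $\ll\sum_{j\ll T}j(T/j)^n\ll T^n$. This proves (ii) for $r=1$. With the restriction $x_1=0$, the sum is $\ll\sum_{j\ll T}j(T/j)^{n-1}\ll T^{n-1}\log T$, which proves (iii). If $r\ge2$ and $x\in\cA$, then $\gcd(x)$ is $1$ or $|x_2|$. The first case contributes $O(T^n(\log T)^{1-r})$ to the sum, and the second $\ll\sum_{j\ll T}j(T/j)^{n-1}$. This completes (ii).
\end{proof}

For transverse pairs we can compare sums with integrals. Put $S=\lfloor T^{3/4}\rfloor$ and tile $\R^n$ by the cubes $S(z+[0,1)^n)$, $z\in\Z^n$. For $w:\Z^n\to[0,\infty)$, let $\bar w(y)$ be the average of $w$ over the integer points of the cube that contains $y$. Let $w^*$ be the supremum of $\bar w$ on the ball of radius $C_3T$, where $C_3$ is a large constant depending on $\omega$ and $A$. We use the same notation on $\Z^n\times\Z^n$.

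\begin{Lemma}\label{l:compare}
Let $B=B_A$. For $w:\Z^n\to[0,\infty)$ and $W:\Z^n\times\Z^n\to[0,\infty)$,
\begin{align*}
\E\sum_{gx\in B}w(x)&=\E\int_B\bar w(g^{-1}u)\,du+O(T^{-1/8}Vw^*),\\
\E\sum_{\substack{gx,gx'\in B\\ \text{transverse}}}W(x,x')&\le\E\iint_{B^2}\overline W(g^{-1}u,g^{-1}u')\,du\,du'+O(T^{-1/8}V^2W^*).
\end{align*}
\end{Lemma}

\begin{proof}
Let $(x,x')$ be a transverse pair of vectors of size $\asymp T$. Let $y$ lie in the cube of $x$, and $y'$ in the cube of $x'$. We claim that some $\gamma\in G$ with $\gamma=1+O(T^{-1/8})$ satisfies $\gamma x=y$ and $\gamma x'=y'$.

Complete $x,x'$ to a basis by an orthonormal basis of their orthogonal complement. The dual functionals of $x$ and $x'$ have norm $O(T/\|x\wedge x'\|)=O(T^{-7/8})$. So the map that sends $x,x'$ to $y,y'$ and fixes the other basis vectors is $1+O(T^{-1/8})$. As $n\ge3$, we can rescale the image of the last basis vector to make the determinant one. This proves the claim.

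Let $\Phi(y,y')=\int_G\omega(g)\one_B(gy)\one_B(gy')\,dg$. Define $\Phi_1$ in the same way, with $\omega$ replaced by the indicator of a compact neighbourhood of its support. The substitution $g\mapsto g\gamma$ and the smoothness of $\omega$ give
$$
\Phi(x,x')=\Phi(y,y')+O\big(T^{-1/8}\Phi_1(y,y')\big).
$$
Average over $y,y'$, multiply by $W(x,x')$ and sum over the transverse pairs. Since $\iint\Phi_1\ll V^2$, this gives the second estimate. The first is proved in the same way with one vector. It is an equality because no vectors are omitted.
\end{proof}

We use two facts about primes. Let $\vartheta(j)=\log|j|$ if $j$ is prime, and $\vartheta(j)=0$ otherwise. By the Brun--Titchmarsh inequality, an interval of length $R\ge2$ contains $O(R/\log R)$ primes. By the prime number theorem in short intervals (see \cite{Hu} and \cite[Ch.~10]{IK}),
\begin{equation}\label{eq:pnt}
\sum_{y\le j<y+S}\vartheta(j)=S\big(1+O((\log T)^{-3})\big)\qquad\text{if }\ T(\log T)^{-3}\le|y|\ll T .
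\end{equation}
We call $w$ \emph{regular with error $\eta$} if $w^*\ll1$ and $\bar w=1+O(\eta)$ on the ball of radius $C_3T$, outside $O(1)$ slabs of width $O(T(\log T)^{-3})$. Here $(\log T)^{-3}\le\eta\le1$. For $u\in B_A$, the vector $g^{-1}u$ lies in such a slab with probability $O((\log T)^{-3})$. So for regular $w$, Lemma \ref{l:compare} gives
\begin{equation}\label{eq:regular}
\begin{aligned}
\E\sum_{gx\in B_A}w(x)&=\vol(B_A)+O(\eta V),\\
\E\sum_{\substack{gx,gx'\in B_A\\ \text{transverse}}}w(x)w(x')&\le\vol(B_A)^2+O(\eta V^2).
\end{aligned}
\end{equation}

\section{Sieve bounds for correlations}\label{sec:sieve}

We now assume \eqref{eq:scale}, so that $V=(\log T)^r$, and we take $h$ as in Theorem \ref{th:poisson}. Implied constants may also depend on $\delta$, $\beta$ and $k$.

\begin{Prop}\label{p:sieve}
The processes $\Pi_T$ are tight on $U\times\R^m$. Every limit $\Pi$ along a sequence $T\to\infty$ satisfies {\rm A2} and {\rm A3} with respect to $\lambda=\sigma\otimes dt$, with $\Lambda=4e/(\beta\delta)$.
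\end{Prop}

For $b=(b_1,\dots,b_k)\in\Z^k$, let $\nu_p(b)$ be the number of residue classes modulo $p$ occupied by the $b_i$. Put
$$
\mathfrak S(b)=\prod_p\Big(1-\frac{\nu_p(b)}p\Big)\Big(1-\frac1p\Big)^{-k},
$$
and let $\mathfrak S_P(b)$ be the same product over $p\le P$.

We use Selberg's upper bound sieve in the following form \cite[Theorem 5.7]{HR}. Fix $k$, and let $b_1,\dots,b_k=O(T)$ be distinct with $\mathfrak S(b)\neq0$. For each choice of signs, the number of $h\in[1,H]$ for which all the numbers $\pm(b_i+h)$ are positive primes is at most $(1+o(1))2^kk!\,\mathfrak S(b)H(\log H)^{-k}$, uniformly in $b$. If $\mathfrak S(b)=0$, there are $O(1)$ such $h$. Summing over the signs, we get
\begin{equation}\label{eq:selberg}
\PP(b_i+h\text{ is prime for all }i)\le(1+o(1))\,\frac{(4/\delta)^kk!}{\beta}\,\frac{\mathfrak S(b)}{(\log T)^k}+O(T^{-\delta}).
\end{equation}
In particular, if $\Delta=|b_1-b_2|\ne0$, then
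\begin{equation}\label{eq:twin}
\PP(b_1+h\text{ and }b_2+h\text{ are prime})\ll\frac{\Delta}{\varphi(\Delta)(\log T)^2}\ll\frac{\log\log T}{(\log T)^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:sieve}]
For a window $A$, put $\cN(A)=\{x\in\cA:gx\in B_A\}$. This set depends on $g$ only. The points of $\Pi_T$ in $A$ correspond to those $x\in\cN(A)$ for which $x_1+h$ is prime.

\smallskip
\emph{Step 1: mean and variance.}
The expected number of pairs of distinct points of $\Pi_T$ in $A$ that are not transverse is $o(1)$. For narrow pairs, and for parallel pairs with $x_1=0$, this follows from Lemma \ref{l:pairs}(i),(iii). The other parallel pairs of distinct vectors have $x_1\neq x_1'$. By Lemma \ref{l:pairs}(ii) and \eqref{eq:twin}, they contribute $O(\log\log T/\log T)$.

By \eqref{eq:pnt}, the weight $(\log T)^r\one_{\cP_h}$ is regular with error $o(1)$, uniformly in $h\le T$. Hence \eqref{eq:regular} and Lemma \ref{l:volume} give
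$$
\E\,\Pi_T(A)\to\lambda(A),\qquad\limsup_{T\to\infty}\E\big[\Pi_T(A)(\Pi_T(A)-1)\big]\le\lambda(A)^2 .
$$
So the processes are tight and the variables $\Pi_T(A)$ are uniformly integrable. Thus $\Pi$ has intensity $\lambda$, and $\Var\Pi(A)\le\lambda(A)$ by Fatou's lemma. Approximation by windows and Fatou's lemma extend this to all sets of finite measure. This proves A3.

\smallskip
\emph{Step 2: a law of large numbers.}
Fix a residue class $a$ modulo $q$. The weight $q(\log T)^{r-1}\one\{x\in\cA,\ x_1\equiv a\bmod q\}$ is regular with error $o(1)$. Let $N$ be the number of $x\in\cN(A)$ with $x_1\equiv a\bmod q$. By \eqref{eq:regular} and Lemma \ref{l:pairs},
$$
\E N=(\lambda(A)+o(1))\frac{\log T}q,\qquad\E N^2\le(\lambda(A)^2+o(1))\frac{(\log T)^2}{q^2}+O(\log T).
$$
Therefore $N/\log T\to\lambda(A)/q$ in probability.

The function $\mathfrak S_P$ is periodic modulo $q=\prod_{p\le P}p$. Its mean over $(\Z/q\Z)^k$ is $1$, because the mean of $1-\nu_p/p$ is $(1-1/p)^k$. Hence, for fixed $P$ and windows $A_1,\dots,A_k$,
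\begin{equation}\label{eq:lln}
\frac1{(\log T)^k}\sum_{x^{(1)}\in\cN(A_1),\dots,x^{(k)}\in\cN(A_k)}\mathfrak S_P\big(x^{(1)}_1,\dots,x^{(k)}_1\big)\longrightarrow\prod_{i=1}^k\lambda(A_i)
\end{equation}
in probability.

\smallskip
\emph{Step 3: large primes in the singular series.}
Call an integer $\Delta$ \emph{resonant} if $\Delta=0$ or
$$
\sum_{p>P,\ p\mid\Delta}\frac1p>\frac1{k^2}.
$$
The factor of $\mathfrak S(b)$ at $p$ is at most $(1-1/p)^{\nu_p-k}\le e^{2(k-\nu_p)/p}$. Moreover $k-\nu_p$ is at most the number of pairs $i<j$ with $p\mid b_i-b_j$. Hence
\begin{equation}\label{eq:tail}
\mathfrak S(b)\le e\,\mathfrak S_P(b)\qquad\text{if no difference $b_i-b_j$, $i<j$, is resonant.}
\end{equation}

Let $\mathcal E$ be the event that two distinct points of $\Pi_T$ in $A$ come from vectors $x,x'$ with $x_1-x_1'$ resonant. We claim that
\begin{equation}\label{eq:resonant}
\limsup_{T\to\infty}\PP(\mathcal E)\ll P^{-1/2}.
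\end{equation}
Let $I$ be the set of nonzero integers in an interval of length $2S$ at distance $O(T)$ from the origin. We can write $(|\Delta|/\varphi(|\Delta|))^2=\sum_{j\mid\Delta}a(j)$, where $a$ is multiplicative, supported on squarefree numbers, and $0\le a(j)\ll j^{-1/2}$. Therefore
$$
\sum_{\Delta\in I}\Big(\frac{|\Delta|}{\varphi(|\Delta|)}\Big)^2\ll\sum_{j\ll T}j^{-1/2}\Big(\frac Sj+1\Big)\ll S .
$$
The number of resonant $\Delta\in I$ is at most
$$
k^2\sum_{P<p\ll T}\frac1p\Big(\frac{2S}p+1\Big)\ll\frac SP+\log\log T .
$$
By the Cauchy--Schwarz inequality, the sum of $|\Delta|/\varphi(|\Delta|)$ over resonant $\Delta\in I$ is $\ll(P^{-1/2}+o(1))S$.

Let $W(x,x')$ be the probability that $x_1+h$ and $x_1'+h$ are both prime, if $x,x'\in\cA$ and $x_1-x_1'$ is resonant. Otherwise let $W(x,x')=0$. By \eqref{eq:twin} and the Brun--Titchmarsh inequality,
$$
W^*\ll(\log T)^{2-2r}\Big(\frac1S+\frac{P^{-1/2}+o(1)}{(\log T)^2}\Big)\ll\frac{P^{-1/2}+o(1)}{V^2}.
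$$
Here $1/S$ accounts for $x_1=x_1'$. By Lemma \ref{l:compare}, transverse pairs contribute $O(P^{-1/2})+o(1)$ to $\PP(\mathcal E)$. The other pairs were treated in Step 1. This proves \eqref{eq:resonant}.

\smallskip
\emph{Step 4: passage to the limit.}
Let $A_1,\dots,A_k$ be windows, and let $A$ be their union. Let $N_T$ and $N_\infty$ count the $k$-tuples of distinct points of $\Pi_T$ and of $\Pi$ in $A_1\times\dots\times A_k$. Then $N_T\to N_\infty$ in distribution along our sequence. Let $N_T'$ count only the tuples with no resonant difference of first coordinates, so that $N_T=N_T'$ outside $\mathcal E$.

Since $h$ is independent of $g$, \eqref{eq:selberg}, \eqref{eq:tail} and \eqref{eq:lln} show that $\E[N_T'\mid g]$ is at most a random variable that converges in probability to
$$
K=e\beta^{-1}(4/\delta)^kk!\prod_{i=1}^k\lambda(A_i).
$$
The term $O(T^{-\delta})$ in \eqref{eq:selberg} is negligible, because $|\cN(A)|/\log T$ is bounded in probability. For $L>0$, Jensen's inequality gives
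$$
\E\min(N_T,L)\le\E\min\big(\E[N_T'\mid g],L\big)+L\,\PP(\mathcal E).
$$
Letting $T\to\infty$, we obtain $\E\min(N_\infty,L)\le K+O(LP^{-1/2})$. Now let $P\to\infty$ and then $L\to\infty$. This gives
$$
\E N_\infty\le K\le(\Lambda k)^k\prod_{i=1}^k\lambda(A_i).
$$
Products of windows form a semiring that generates the Borel sets. So the $k$-th factorial moment measure of $\Pi$ is at most $(\Lambda k)^k\lambda^k$, which is A2.
\end{proof}

\section{Proofs of Theorems \ref{th:poisson} and \ref{th:density}}\label{sec:proof1}

\begin{proof}[Proof of Theorem \ref{th:poisson}]
Every absolutely continuous law on $G$ is a limit in total variation of laws with densities in $C_c^\infty(G)$. So we may assume that $g$ has such a density. By Proposition \ref{p:sieve}, it suffices to show that every subsequential limit $\Pi$ is Poisson, and we know that $\Pi$ satisfies A2 and A3. It remains to put $\Pi$ in the setting of Section \ref{sec:lines} and to check A1.

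Let $D=\max_id_i$. Let $a\in\R^n$, and let $l$ be a linear form with $l(a)=0$. Define $\gamma_T\in G$ by
$$
\gamma_Tu=u+\eps T^{-D}l(u)\,a .
$$
Since $\gamma_T\to1$, the total variation distance between the laws of $g$ and $\gamma_Tg$ tends to zero. We have $\Pi_T(\gamma_Tg,h)=\Theta_T\Pi_T(g,h)$, where
$$
\Theta_T(u,t)=\Big(\gamma_Tu,\ t+\frac{F(T\gamma_Tu)-F(Tu)}{\eps}\Big).
$$
By homogeneity and Taylor's formula, the $i$-th component of the last fraction is $T^{d_i-D}\big(l(u)\,(dF_i)_u(a)+O(\eps T^{-D})\big)$, locally uniformly in $u$. Define $\mathbf e(u)\in\R^m$ by $\mathbf e_i(u)=(dF_i)_u(a)$ if $d_i=D$, and $\mathbf e_i(u)=0$ otherwise. Then $\Theta_T$ converges locally uniformly to
\begin{equation}\label{eq:shear}
\Theta(u,t)=\big(u,\ t+l(u)\mathbf e(u)\big),
\end{equation}
and the same holds for the inverses. So for $\psi\in C_c(U\times\R^m)$, the functions $\psi\circ\Theta_T$ converge uniformly to $\psi\circ\Theta$ and eventually have a common compact support in $U\times\R^m$. Hence the law of $\Pi$ is invariant under \eqref{eq:shear}.

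We now choose $a$ and two forms $l$. The set $C$ is a semialgebraic analytic manifold of dimension $n-m\ge2$, so it has finitely many connected components. In each component we pick linearly independent points $u,u'$. Since $n\ge3$ and $dF_u$ is surjective, we can choose $a$ such that, for each of these pairs, $a\notin\R u+\R u'$ and $\mathbf e(u)\neq0$. We then choose linear forms $l_1,l_2$ that vanish at $a$ and are linearly independent on each of the planes $\R u+\R u'$.

On every component of $C$, the analytic functions $\mathbf e$ and $l_1$ are not identically zero, and $l_2/l_1$ is not constant. Therefore
$$
C'=\{u\in C:\ l_1(u)\mathbf e(u)\neq0\}
$$
has full $\sigma$-measure, and $l_2/l_1$ is a submersion almost everywhere on $C'$. In particular, its preimages of Lebesgue null sets are $\sigma$-null.

Since $\Pi$ has intensity $\lambda$, it is almost surely contained in $C'\times\R^m$. For $u\in C'$ write
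$$
t=t'+s\,l_1(u)\mathbf e(u),\qquad t'\perp\mathbf e(u),\quad s\in\R,
$$
and let $Z$ be the space of pairs $z=(u,t')$. In the coordinates $(z,s)$ we have $\lambda=\nu\otimes ds$, where $\nu$ has a positive density with respect to $\sigma\otimes dt'$. Put $\alpha(z)=l_2(u)/l_1(u)$. For $l=v_1l_1+v_2l_2$, the map \eqref{eq:shear} becomes
$$
(z,s)\mapsto(z,\ s+v_1+\alpha(z)v_2).
$$
So A1 holds, and Theorem \ref{th:lines} shows that $\Pi$ is Poisson with intensity $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
This is the usual variance argument, as in \cite{GGN,AM}. Take $\zeta=0$ and $\kappa_0<\kappa'<\kappa$. Put $T=2^j$ and $\eps_j=T^{-1/\kappa'}$, so that $V=\eps_j^mT^{n-d}$ is a positive power of $T$. Fix a window $A\subset U\times(-1,1)^m$ with $\lambda(A)>0$, and let $g$ have a density $\omega\in C_c^\infty(G)$.

By \eqref{eq:pnt}, the weight $w(x)=\prod_{i=1}^n\vartheta(x_i)$ is regular with error $(\log T)^{-3}$. Put $N_j=\sum_{gx\in B_A}w(x)$. By \eqref{eq:regular}, and by Lemma \ref{l:pairs} with $r=1$, we have $\E N_j\asymp V$ and
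$$
\Var N_j\ll V^2(\log T)^{-3}+(\log T)^{2n}\big(T^{-1/8}V^2+V\big)\ll j^{-3}V^2 .
$$
By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $N_j>0$ for all large $j$.

Given a small $\eps$, choose $j$ with $\eps_j\le\eps<\eps_{j-1}$. We obtain a vector $x$ with prime coordinates such that $\|F_g(x)-\xi\|<\eps$ and $\|x\|\ll2^j\ll\eps^{-\kappa'}$. This is less than $\eps^{-\kappa}$ when $\eps$ is small. Countably many sets $\{\omega>0\}$ cover $G$, and the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{th:least} and \ref{th:ternary}}\label{sec:proof2}

Let $F$ be nonsingular and $\zeta=0$. We view $\sigma$ as a measure on $\R^n$. It is finite on compact subsets of $\R^n\setminus\{0\}$, and $\sigma(sD)=s^{n-d}\sigma(D)$ for $s>0$. Since $d<n$, it is finite on bounded sets. By the scaling relation, the boundary of a convex body with $0$ in its interior is $\sigma$-null, and $c(g)$ is positive and continuous.

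\begin{Lemma}\label{l:vertex}
Assume the hypotheses of Theorem \ref{th:poisson}. Let $D\subset\R^n$ be a bounded Borel set with $\sigma(\partial D)=0$, and let $I_1,\dots,I_L\subset\R^m$ be disjoint cubes. Then the numbers $\Pi_T(D\times I_j)$ converge jointly to independent Poisson variables with means $\sigma(D)\vol(I_j)$.
\end{Lemma}

\begin{proof}
As before, we may assume that $g$ has a density in $C_c^\infty(G)$. Fix $\eta>0$. Since $F$ is nonsingular, for large $T$ all the points $(u,t)$ being counted with $\|u\|\ge\eta$ lie in a fixed compact subset of $U\times\R^m$. Theorem \ref{th:poisson} applies to these points. It remains to show that, with probability $1-O(\eta^{n-d})-o(1)$, there is no $x\in\cP_h$ with
$$
\|gx\|<\eta T\qquad\text{and}\qquad F_g(x)-\xi=O(\eps).
$$

Let $R_0$ be a large constant. Suppose that $R\le\|x\|<2R$, where $R\ge R_0$. By nonsingularity and Lemma \ref{l:volume}, with $R$ in place of $T$, the second condition has probability $O(\eps^mR^{-d})$. By the Brun--Titchmarsh inequality, there are $O(R^n(\log R)^{-r})$ such $x\in\cP_h$. Summing over dyadic $R\ll\eta T$ and using \eqref{eq:scale}, we get $O(\eta^{n-d})$ for large $T$. For each of the finitely many $x\neq0$ with $\|x\|<R_0$, the probability tends to $\PP(F_g(x)=\xi)=0$.
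\end{proof}

\begin{proof}[Proof of Theorem \ref{th:least}]
For small $\eps$, let $T$ be the large solution of \eqref{eq:scale}. Then $T\ge\eps^{-\kappa_0}$ and $\log T\sim\kappa_0\log(1/\eps)$. Hence $T^{\delta/(2\kappa_0)}\le H\le T$, and Lemma \ref{l:vertex} applies. Put
$$
X'_\eps(\xi)=c(g)\big(M(g,h,\xi,\eps)/T\big)^{n-d}.
$$
This differs from $X_\eps(\xi)$ by a deterministic factor $1+o(1)$, so it suffices to prove the theorem for $X'_\eps$.

Let $D_g=(\tau/c(g))^{1/(n-d)}\,g[-1,1]^n$, so that $2^m\sigma(D_g)=\tau$. Let $e_1$ be the first basis vector of $\R^m$, and put $I_j=2je_1+(-1,1)^m$. Then
\begin{equation}\label{eq:void}
X'_\eps(\xi+2j\eps e_1)>\tau\quad\Longleftrightarrow\quad\Pi_T(D_g\times I_j)=0 .
\end{equation}
Given $\eta>0$, partition $G$ into countably many Borel sets, on each of which
$$
(1-\eta)D_{g_0}\subset D_g\subset(1+\eta)D_{g_0}
$$
for some fixed $g_0$. Apply Lemma \ref{l:vertex} to the law of $g$ conditioned on each part of positive probability, and then let $\eta\to0$. We find that for fixed $L$, the numbers $\Pi_T(D_g\times I_j)$, $0\le j<L$, converge jointly to independent Poisson variables with mean $\tau$. The case $j=0$ of \eqref{eq:void} gives (i).

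For (ii), let $Z_\eps(\xi)$ be the indicator of the event $X'_\eps(\xi)>\tau$. By the asymptotic independence just proved, for every $\xi$,
$$
\limsup_{\eps\to0}\ \E\Big|\frac1L\sum_{j=0}^{L-1}Z_\eps(\xi+2j\eps e_1)-e^{-\tau}\Big|\le L^{-1/2}.
$$
The integral of this average over $\xi\in[0,1]^m$ differs from that of $Z_\eps$ by $O(L\eps)$. The integrands are bounded, so Fatou's lemma gives
$$
\limsup_{\eps\to0}\ \E\Big|\int_{[0,1]^m}Z_\eps(\xi)\,d\xi-e^{-\tau}\Big|\le L^{-1/2}.
$$
Letting $L\to\infty$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ternary}]
Fix $F\in\mathcal Q(2,1;\ell)$. The map $g\mapsto F_g$ identifies $\mathcal Q(2,1;\ell)$ with a homogeneous space of $\SL_3(\R)$. So every absolutely continuous law on $\mathcal Q(2,1;\ell)$ is the image of an absolutely continuous law on $\SL_3(\R)$. The form $F$ is nonsingular, with $n=3$, $m=1$, $d=2$ and $\kappa_0=1$. By the coarea formula, $c(F_g)=c(g)$. Parts (i) and (ii) now follow from Theorem \ref{th:least} with $r=3$ and $\beta=1$.

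Suppose that the last assertion fails. Then there are $\eta,\beta>0$ and a sequence $\eps\to0$ along which, for at least $\beta H$ values of $h$, the differences $\PP(X_\eps(\xi)>\tau\mid h)-e^{-\tau}$ have the same sign and absolute value at least $\eta$. Taking $h$ uniform on these values contradicts Theorem \ref{th:least}(i).
\end{proof}

\end{document}
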